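\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[centering,body={6in,9in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator\dist{dist}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\spn{span}
\def\ubdim{\overline{\dim}_B}
\def\lbdim{\underline{\dim}_B}
\def\hdim{\dim_H}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}

\begin{document}

\title[Affine embeddings and sums of $\alpha\beta$-sets]
{Affine embeddings of Cantor sets and sums of $\alpha\beta$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Xiong proved that if a self-similar set $F\subset\R^d$ has an affine
copy inside a dust-like self-similar set $E$ of small dimension, then every
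contraction ratio of $F$ is a product of non-negative rational powers of
those of $E$. We give a short proof, free of case distinctions, which also
relaxes the bound on the dimension. The main step is to deduce from the
theorems of Brouwer and Kronecker that the closure of an infinite
multi-rotation orbit of rank $r$ on the circle has an $r$-fold sum with
non-empty interior. Such an orbit therefore has lower box-counting dimension
at least $1/r$, as conjectured by Yu.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A set $F\subset\R^d$ is \emph{affinely embeddable} into a set $E\subset\R^d$
if $M(F)+b\subset E$ for some invertible $d\times d$ matrix $M$ and some
$b\in\R^d$. The purpose of this note is to give a simple proof of a theorem
of Feng and Xiong \cite{FX18} on the arithmetic consequences of such an
embedding when both sets are self-similar.

We use the standard terminology. An \emph{iterated function system} (IFS)
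will mean a finite family $\Phi=\{\phi_i\}_{i=1}^\ell$ of maps
$\phi_i(x)=\rho_iO_ix+b_i$ of $\R^d$, with \emph{contraction ratios}
$\rho_i\in(0,1)$ and orthogonal matrices $O_i$. The \emph{self-similar set}
generated by $\Phi$ is the only non-empty compact set $E$ with
$E=\bigcup_i\phi_i(E)$; see \cite{Hut81}. It is \emph{nontrivial} if it has
more than one point. If the pieces $\phi_i(E)$ are pairwise disjoint, then
$\Phi$ satisfies the \emph{strong separation condition} (SSC), and $E$ is
called \emph{dust-like}.

Feng, Huang and Rao proposed the following.

\begin{conj}[\cite{FHR14}]\label{conj}
Let $E,F\subset\R^d$ be nontrivial, totally disconnected self-similar sets,
generated by an IFS $\Phi=\{\phi_i\}_{i=1}^\ell$ with ratios $\rho_i$ and an
IFS $\Psi=\{\psi_j\}_{j=1}^m$ with ratios $\gamma_j$, respectively. If $F$ is
affinely embeddable into $E$, then every $\gamma_j$ has the form
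$\prod_{i=1}^\ell\rho_i^{t_{i,j}}$ with rational exponents $t_{i,j}\ge0$.
\end{conj}

For equal ratios $\rho_i$, the conjecture was verified in \cite{FHR14} when
$\Phi$ satisfies the SSC and $\hdim E<1/2$. On the line, after a partial
result of Algom \cite{Alg18}, the restriction to dimension below $1/2$ was
removed by Shmerkin \cite{Shm19} and by Wu \cite{Wu19}. For general ratios,
put
\[
\lambda=\dim\spn_\Q(\log\rho_1,\dots,\log\rho_\ell).
\]
Feng and Xiong \cite[Theorem~1.2]{FX18} proved the conjecture when $\Phi$
satisfies the SSC and $\hdim E<c$, where $c=1/4$ if $\ell=2$ or $\lambda=1$,
and $c=1/(2\lambda+2)$ otherwise. Later, Baker \cite{Bak21}, Algom, Hochman
and Wu \cite{AHW24}, and Shmerkin and Usuki \cite{SU26} reached sets $E$ of
larger dimension, but their results require $d=1$ or Diophantine conditions on
the ratios. As far as we know, the original proof has remained the only one
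for the theorem of Feng and Xiong in its full generality.

We prove that theorem in the following form.

\begin{thm}\label{thm:main}
Conjecture~\ref{conj} holds whenever $\Phi$ satisfies the SSC and
\begin{equation}\label{eq:hyp}
\hdim E<\min\Bigl\{\frac14,\ \frac1{2\lambda}\Bigr\}.
\end{equation}
\end{thm}

Since $\lambda\le\ell$, the bound in \eqref{eq:hyp} equals $c$ if $\ell=2$ or
$\lambda=1$. In all other cases it is strictly larger than $c$.

As in \cite{FX18}, the theorem is reduced to a statement about the circle
$\T=\R/\Z$. Let $\pi\colon\R\to\T$ be the quotient map. For a subset $X$ of
an abelian group, write $X^{+r}=\{x_1+\dots+x_r: x_1,\dots,x_r\in X\}$.

\begin{defn}\label{defn}
Let $A\subset\R$ be finite. An $A$-orbit is a sequence $(x_n)_{n\ge0}$ in
$\T$ all of whose increments $x_{n+1}-x_n$ lie in $\pi(A)$. An $A$-set is a
non-empty closed set $K\subset\T$ that meets $x+\pi(A)$ for every $x\in K$.
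The rank of $A$ is $\dim\spn_\Q(A\cup\{1\})-1$.
\end{defn}

For $A=\{\alpha,\beta\}$ these are the $\alpha\beta$-sets of Engelking
\cite{Eng61}. Katznelson \cite{Kat79} showed that they can have Hausdorff
dimension zero even when the rank is $2$. Box-counting dimension behaves
differently. By \cite[Theorem~1.5]{FX18}, an $A$-orbit with infinitely many
values has lower box-counting dimension at least $1/(r+1)$, where $r$ is the
rank of $A$; the bound improves to $1/2$ if $A$ has two elements, and to $1$
if $r=1$. Hochman \cite{Hoc24} showed that the value $1/2$ cannot be
increased. For steps that are rationally independent together with $1$, Yu
\cite[Section~1.3]{Yu19} conjectured the bound $1/r$, and proved it when the
steps are algebraic. All of these lower bounds, including the conjectured
one, follow from the next theorem.

\begin{thm}\label{thm:sum}
Let $A\subset\R$ be a finite set of rank $r$, and let $K$ be the closure of
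an $A$-orbit that takes infinitely many values. Then $r\ge1$, and $K^{+r}$
has non-empty interior. Consequently $\lbdim K\ge1/r$.
\end{thm}

Every $A$-set contains an $A$-orbit, and an orbit can repeat a value only if
some non-empty sum of elements of $A$ is an integer. This gives the following.

\begin{cor}
Let $A\subset\R$ be a finite set of rank $r$ such that no non-empty sum of
its elements, with repetitions allowed, is an integer. Then for every $A$-set
$K$, the set $K^{+r}$ has non-empty interior and $\lbdim K\ge1/r$.
\end{cor}

The simplification lies mainly in Theorem~\ref{thm:sum}. The corresponding
part of \cite{FX18} consists of three arguments: one for two steps, which has
four subcases and uses subadditive sequences; one for rank one; and one for
higher rank, which combines simultaneous approximation with a delicate lemma
on the dilates of the orbit. We replace them by a single argument. The orbit
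lifts to an unbounded polygonal curve in $\R^r$. By Brouwer's theorem, the
convex hull of each initial part of the curve is covered by boundedly many
translates of its $r$-fold sum. By Kronecker's theorem, the lattice points
near these convex hulls project to a set that is dense in an arc. (For two
steps, \cite[Theorem~1.5(i)]{FX18} also shows that $K-K=\T$ unless $K$ has
interior points. We neither use nor reprove this.)

The deduction of Theorem~\ref{thm:main} is a shortened version of the one in
\cite{FX18}. Its two ideas are taken from there: the orbit is found among the
logarithms of distances in $E$, extending the approach of \cite{FHR14}, and
rotations are handled by a connectedness argument.

Section~\ref{sec:sum} contains the proof of Theorem~\ref{thm:sum}, and
Section~\ref{sec:proof} that of Theorem~\ref{thm:main}. Two questions are
recorded in Section~\ref{sec:questions}.

\section{Sums of multi-rotation invariant sets}\label{sec:sum}

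The proof of Theorem~\ref{thm:sum} rests on two lemmas. By a \emph{curve} we
mean a continuous image of $[0,1]$. We write $\conv$ for the convex hull and
$|\cdot|$ for the Euclidean norm.

Banakh, Jab{\l}o\'nska and Jab{\l}o\'nski \cite{BJJ18} proved that the
$r$-fold sum of a continuum in $\R^r$ has interior points unless the
continuum lies in a hyperplane. The first lemma is a uniform version of this
fact for curves, and we claim no originality for its topological step. The
uniformity comes from Auerbach's classical choice of a basis with maximal
determinant.

\begin{lem}\label{lem:curve}
If $\Gamma\subset\R^r$ is a curve containing $0$, then $\conv\Gamma$ can be
covered by $(2r+3)^r$ translates of $\Gamma^{+r}$.
\end{lem}

\begin{proof}
Since $\Gamma^{+k}\subset\Gamma^{+r}$ for $k\le r$, we may pass to the linear
span of $\Gamma$, and so assume that this span is $\R^r$. Choose
$e_1,\dots,e_r\in\Gamma$ maximizing $|\det(e_1,\dots,e_r)|$. After a linear
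change of coordinates these vectors form the standard basis. Replacing $e_i$
by a point $z\in\Gamma$ turns the determinant into the $i$th coordinate of
$z$, so maximality gives $\Gamma\subset[-1,1]^r$.

Let $g_i\colon[0,1]\to\Gamma$ be a path from $0$ to $e_i$, and extend it
continuously to $\R$ by the rule $g_i(s+1)=g_i(s)+e_i$. Put
\[
g(x)=g_1(x_1)+\dots+g_r(x_r),\qquad x=(x_1,\dots,x_r)\in\R^r.
\]
The continuous map $x-g(x)$ is $\Z^r$-periodic, hence bounded. Thus, for any
$z\in\R^r$, the map $x\mapsto z+x-g(x)$ sends a large closed ball into
itself. By Brouwer's theorem it has a fixed point $x$, and then
$z=g(x)\in\Gamma^{+r}+n$ for some $n\in\Z^r$. If $z\in\conv\Gamma$, then
$z\in[-1,1]^r$. As $\Gamma^{+r}\subset[-r,r]^r$, the vector $n$ is then one
of the $(2r+3)^r$ integer points of $[-r-1,r+1]^r$.
\end{proof}

The second lemma is a consequence of Kronecker's theorem
\cite[Theorem~444]{HW}, which states that if $\tau_1,\dots,\tau_k\in\R$ are
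linearly independent over $\Q$, then the vectors
$(n_1-s\tau_1,\dots,n_k-s\tau_k)$ with $s\in[0,\infty)$ and $n_j\in\Z$ are
dense in $\R^k$.

\begin{lem}\label{lem:ray}
Let $\beta=(\beta_1,\dots,\beta_r)$, where $1,\beta_1,\dots,\beta_r$ are
linearly independent over $\Q$. If $C\subset\R^r$ is an unbounded convex set
containing $0$, then the closure of
\[
Y=\{\pi(z\cdot\beta): z\in\Z^r,\ \dist(z,C)<1\}
\]
has non-empty interior in $\T$.
\end{lem}

\begin{proof}
Let $t$ be a limit point of $x/|x|$ as $x\in C$ tends to infinity. By
convexity, $st\in\overline C$ for all $s\ge0$. The linear form
$L(x,x')=x\cdot\beta-x'$ on $\R^r\times\R$ vanishes at $w=(t,t\cdot\beta)$,
but at no non-zero integer vector. Let $\tau_1,\dots,\tau_k$ be a $\Z$-basis
of the additive group generated by the coordinates of $w$. Then
$w=\sum_j\tau_ju_j$ with non-zero vectors $u_j\in\Z^{r+1}$.

Fix $\theta\in\R$ with $|\theta u_1|<1$, and use Kronecker's theorem to
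approximate $(\theta,0,\dots,0)$. We obtain $s\ge0$ and an integer vector
$(z,z')=\sum_jn_ju_j$ for which
\[
(z,z')-sw=\sum_{j=1}^k(n_j-s\tau_j)u_j
\]
is as close to $\theta u_1$ as we wish. Then $|z-st|<1$, so that
$\pi(L(z,z'))=\pi(z\cdot\beta)\in Y$, and $L(z,z')$ is as close to
$\theta L(u_1)$ as we wish. Hence $\pi(\theta L(u_1))\in\overline Y$ whenever
$|\theta|<1/|u_1|$. Since $L(u_1)\ne0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Let $(x_n)$ be the orbit, translated so that $x_0=0$. As it takes infinitely
many values, $A\not\subset\Q$, and so $r\ge1$. Take a basis
$1,\beta_1,\dots,\beta_r$ of $\spn_\Q(A\cup\{1\})$. After dividing
$\beta=(\beta_1,\dots,\beta_r)$ by a suitable integer, we can write each
$\alpha\in A$ as $v_\alpha\cdot\beta+q_\alpha$ with $v_\alpha\in\Z^r$ and
$q_\alpha\in\Q$. Let $R=\max_\alpha|v_\alpha|$, and let $H\subset\T$ be the
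finite group generated by the points $\pi(q_\alpha)$. Set $p_0=0$ and
$p_{n+1}=p_n+v_\alpha$, where $\alpha\in A$ is chosen so that
$x_{n+1}-x_n=\pi(\alpha)$. Then
\begin{equation}\label{eq:lift}
\pi(p_n\cdot\beta)\in x_n+H\qquad(n\ge0).
\end{equation}
In particular, the sequence $(p_n)$ is unbounded.

Let $\Gamma_n$ be the polygonal curve with successive vertices
$p_0,\dots,p_n$, and put
\[
Y_n=\{\pi(z\cdot\beta): z\in\Z^r,\ \dist(z,\conv\Gamma_n)<1\}.
\]
Lemma~\ref{lem:curve} gives $\conv\Gamma_n\subset\Gamma_n^{+r}+B_n$ for a set
$B_n$ of at most $(2r+3)^r$ points. Every point of $\Gamma_n$ is within
distance $R$ of a vertex. Hence each $z$ in the definition of $Y_n$ is the
sum of $r$ vertices and an integer vector within distance $rR+1$ of $B_n$.
There are at most $(2r+3)^r(2rR+3)^r$ such integer vectors. By
\eqref{eq:lift}, it follows that
\[
Y_n\subset\bigcup_{j=1}^N\bigl(K^{+r}+c_{n,j}\bigr)
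\]
for some points $c_{n,j}\in\T$, where $N$ does not depend on $n$.

Along a subsequence of the indices $n$, we have $c_{n,j}\to c_j$ for every
$j$. Since the sets $Y_n$ increase and $K^{+r}$ is closed,
\[
\overline{\bigcup\nolimits_nY_n}\subset\bigcup_{j=1}^N\bigl(K^{+r}+c_j\bigr).
\]
The left side has non-empty interior, by Lemma~\ref{lem:ray} applied to
$C=\bigcup_n\conv\Gamma_n$. A finite union of nowhere dense sets is nowhere
dense, so $K^{+r}$ has non-empty interior too.

Finally, a cover of $K$ by $k$ arcs of length $\delta$ yields a cover of
$K^{+r}$ by $k^r$ arcs of length $r\delta$. Therefore
$r\,\lbdim K\ge\lbdim K^{+r}=1$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We need a standard fact about the orthogonal group $\mathcal O(d)$, which
plays the same role in \cite{FX18}.

\begin{lem}\label{lem:orth}
If $P\in\mathcal O(d)$, then $\{P^{qk}:k\ge0\}$ has connected closure for
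some integer $q\ge1$.
\end{lem}

\begin{proof}
The closure $G_q$ of $\{P^{qk}:k\ge0\}$ is a compact subgroup of
$\mathcal O(d)$, hence a compact Lie group. So the identity component
$G^\circ$ of $G_1$ has finite index; call this index $q$. Then
$G_q\subset G^\circ$. As $G_1=\bigcup_{j=0}^{q-1}P^jG_q$, the closed subgroup
$G_q$ has finite index in $G_1$, and is therefore open in $G_1$. Thus
$G_q=G^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $M(F)+b\subset E$ with $M$ invertible, and fix $j$. By
Lemma~\ref{lem:orth}, some iterate $\psi$ of $\psi_j$ has linear part
$\gamma P$, where the closure $G$ of $\{P^k:k\ge0\}$ in $\mathcal O(d)$ is
connected. Since $\gamma$ is a positive integer power of $\gamma_j$, it is
enough to prove the assertion for $\gamma$. Put
$\alpha_i=\log_\gamma\rho_i>0$ and
\[
D=\bigl\{\log_\gamma|z-z'|: z\in\phi_i(E),\ z'\in\phi_{i'}(E),\ i\ne i'\bigr\}.
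\]
By the SSC, $D$ is a Lipschitz image of a compact subset of $E\times E$, and
$\ubdim E=\hdim E$ (see \cite[Theorem~9.3]{Fal03}). So $D$ is compact, and
\eqref{eq:hyp} gives
\begin{equation}\label{eq:D}
\ubdim D\le2\hdim E<\min\{1/2,\ 1/\lambda\}.
\end{equation}

Let $x\in F$ be the fixed point of $\psi$, and choose $v\ne0$ with
$x+v\in F$. Then $E$ contains the point $y=Mx+b$ and the points
\[
y_k=M\psi^k(x+v)+b=y+\gamma^kMP^kv\ne y\qquad(k\ge0).
\]
Let $i_1i_2\dots$ be the coding of $y$, so that
$y\in\phi_{i_1}\circ\dots\circ\phi_{i_n}(E)$ for all $n\ge0$. Let $n_k$ be
the largest $n$ for which this set also contains $y_k$. The preimages of $y$
and $y_k$ under $\phi_{i_1}\circ\dots\circ\phi_{i_{n_k}}$ then lie in
different pieces $\phi_i(E)$. With $a_k=\alpha_{i_1}+\dots+\alpha_{i_{n_k}}$,
and $h(Q)=\log_\gamma|MQv|$ for $Q\in G$, this gives
\begin{equation}\label{eq:key}
k+h(P^k)-a_k\in D\qquad(k\ge0).
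\end{equation}
Both $h$ and $D$ are bounded, so $a_k-k$ is bounded. The $a_k$ are partial
sums of a single series, whence
\begin{equation}\label{eq:cone}
|a_{k'}-a_k|\in\Sigma:=\Bigl\{\sum_{i=1}^\ell m_i\alpha_i:
m_i\in\Z,\ m_i\ge0\Bigr\}\qquad(k,k'\ge0).
\end{equation}
Bounded subsets of $\Sigma$ are finite, so $A=\{a_{k+1}-a_k:k\ge0\}$ is
finite. Its rank is at most $\lambda$, because
$A\subset\spn_\Q(\alpha_1,\dots,\alpha_\ell)$.

We next show that $h(P^k)$ does not depend on $k$. By \eqref{eq:key}, the
continuous function $Q\mapsto h(PQ)-h(Q)$ maps each $P^k$, and hence all of
$G$, into the compact set $D-D+A-1$. This set has upper box-counting
dimension at most $2\,\ubdim D<1$, so it contains no non-degenerate interval.
As $G$ is connected, the function is constant. Thus $(h(P^k))_{k\ge0}$ is a
bounded arithmetic progression, and all its terms equal $h(I)$.

Now \eqref{eq:key} shows that the $A$-orbit $(\pi(a_k))_{k\ge0}$ lies in the
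compact set $\pi(h(I)-D)$, whose upper box-counting dimension is less than
$1/\lambda$ by \eqref{eq:D}. By Theorem~\ref{thm:sum}, this orbit takes only
finitely many values. Since $a_k\to\infty$, some difference $a_{k'}-a_k$ is a
positive integer $n$. By \eqref{eq:cone}, $n=\sum_im_i\alpha_i$ with integers
$m_i\ge0$, that is,
\[
\gamma=\prod_{i=1}^\ell\rho_i^{m_i/n}.\qedhere
\]
\end{proof}

\section{Final questions}\label{sec:questions}

Theorem~\ref{thm:sum} bears on question (Q1) of \cite{FX18}, which asks for
better box-counting bounds and about packing dimension. Together with the
inequality $\dim_P(X\times Y)\le\dim_PX+\dim_PY$ of Tricot \cite{Tri82}, it
also gives $\dim_PK\ge1/r$. We leave the following questions open.

\begin{itemize}
\item[(Q1)] Is the bound $1/r$ in Theorem~\ref{thm:sum} attained for every
$r$? Hochman \cite{Hoc24} constructs an example for $r=2$, and expects
similar constructions to work in higher rank.
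\item[(Q2)] Can \eqref{eq:hyp} be replaced by $\hdim E<1/\lambda$? For
dust-like sets on the line, and with exponents $t_{i,j}$ of either sign,
Algom, Hochman and Wu \cite[Theorem~1.6]{AHW24} avoid the factor $2$ that is
lost in \eqref{eq:D}, by using a projection theorem for Assouad dimension.
\end{itemize}

\end{document}
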